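\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The prime divisors of the Prouhet--Tarry--Escott constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the constant of an ideal solution of size $n$ to the Prouhet--Tarry--Escott problem is divisible by every prime $p$ with $n+1 < p < 2n-1$. Rees and Smyth proved this in 1990 for $p$ up to about $7n/6$. More precisely, we find the least valuation of the constant of a $p$-adic ideal solution for every prime $n < p \le 2n+1$. We also determine when the Roth--Siegel bound for the Lee distance of a Reed--Solomon code over $\F_p$ is attained, for redundancy greater than $p/2$.
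\end{abstract}

\maketitle

\section{Introduction}

A solution of {\em size} $n$ and {\em degree} $k$ to the Prouhet--Tarry--Escott problem is a pair of distinct multisets of integers $A = \{a_1, \dots, a_n\}$, $B = \{b_1, \dots, b_n\}$ such that
\[
\sigma_j(A) = \sigma_j(B) \quad \text{for } 1 \le j \le k,
\]
where $\sigma_j(A) = \sum_i a_i^j$. Newton's identities force $k \le n-1$, and the solution is called {\em ideal} if $k = n-1$. We assume throughout that $n \ge 2$. Put $f_A(x) = \prod_i (x-a_i)$. Then $(A,B)$ is ideal exactly when
\[
f_A(x) - f_B(x) = C
\]
for a non-zero integer $C$, which is called the {\em constant} of the solution. For example, $\{0,4,8,16,17\}$ and $\{1,2,10,14,18\}$ form an ideal solution with $C = 5040$. We refer to \cite{bi} for the history of the problem.

The constant measures the first difference of power sums that does not vanish, since $\sigma_n(A) - \sigma_n(B) = -nC$. In the known examples it has a great many small prime factors. Knowing such factors in advance is valuable, because $p \mid C$ means that $A$ and $B$ coincide modulo $p$. The computer searches in \cite{blp,cmsv} rely on this. One is led to the following question.\\

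\noindent{\bf The divisibility problem for ideal solutions:} Which primes, and which powers of them, must divide the constant of an ideal solution of size $n$?\\

Kleiman \cite{kle} showed that $(n-1)!$ divides $C$. Rees and Smyth \cite{rs} proved that $p^{\lceil n/p \rceil} \mid C$ for primes $p < n$, that $n \mid C$ if $n > 3$ is prime, and that $p \mid C$ for all primes with
\begin{equation}\label{equ:rs}
n+2 \le p < n + 2 + \frac{n-3}{6}.
\end{equation}
Caley \cite{cal} studied the question over the Gaussian integers, and Filaseta and Markovich \cite{fm} improved the power of $2$ for $n = 8$ and $n = 9$. As far as we know, primes beyond the range (\ref{equ:rs}) have been treated only by computation, one pair $(n,p)$ at a time \cite{rs,cmsv}. Our main result covers an interval about six times as long, for every $n$.

\begin{theorem}\label{thm:main}
Let $C$ be the constant of an ideal solution of size $n$. Then every prime $p$ with $n+1 < p < 2n-1$ divides $C$.
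\end{theorem}

This is a consequence of a statement about finite fields. We call a polynomial over a ring {\em split} if it is a product of monic linear factors over that ring. Repeated factors are allowed.

\begin{theorem}\label{thm:modp}
Let $p$ be an odd prime and let $p/2 < n < p$. There exist split polynomials $f,g \in \F_p[x]$ of degree $n$ whose difference is a non-zero constant if and only if $n = (p+1)/2$ or $n = p-1$.
\end{theorem}

Ideal solutions and their constants also make sense over the $p$-adic integers $\Z_p$. The next result settles the $p$-adic form of the divisibility problem for $n < p \le 2n+1$. In particular, no argument by congruences can add either endpoint to the interval in Theorem \ref{thm:main}, or replace $p$ by $p^2$.

\begin{theorem}\label{thm:local}
Let $p$ be a prime with $n < p \le 2n+1$. The least $p$-adic valuation of the constant of an ideal solution of size $n$ over $\Z_p$ is $0$ if $p \in \{n+1, 2n-1, 2n+1\}$, and is $1$ otherwise.
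\end{theorem}

We obtain nothing for $p > 2n+1$, and we do not address the existence of ideal solutions over $\Z$. The method does give further information about some smaller primes, and about solutions that are not ideal.

\begin{theorem}\label{thm:further}
Let $p$ be a prime and let $(A,B)$ be a solution of size $n$ and degree $k \ge 1$.
\begin{itemize}
\item[(i)] Suppose that $(A,B)$ is ideal and that $t = \lceil n/p \rceil$ satisfies $(p+3)/2 \le t \le p-2$. Then $p^{t+1}$ divides $C$.
\item[(ii)] If $k+3 \le p \le \frac{5}{2}(k+1) - n$, then $p$ divides $\sigma_{k+1}(A) - \sigma_{k+1}(B)$.
\end{itemize}
\end{theorem}

The same congruences arise in coding theory. For $1 \le r \le p-2$, let $\mathcal{C}_r$ be the Reed--Solomon code consisting of all functions $c : \F_p^\times \to \F_p$ with
\[
\sum_{a} c(a) a^j = 0 \quad \text{for } 0 \le j < r.
\]
The {\em Lee weight} of $c$ is $\sum_a |w(a)|$, where $w(a)$ is the integer of least absolute value representing $c(a)$. Roth and Siegel \cite{ros} proved that every non-zero word of $\mathcal{C}_r$ has Lee weight at least $2r$, and they gave a better bound when $r$ exceeds about $6p/7$.

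\begin{theorem}\label{thm:lee}
Let $p$ be a prime and let $p/2 < r \le p-2$. The least Lee weight of a non-zero word of $\mathcal{C}_r$ equals $2r$ if $r = (p+1)/2$, and is greater than $2r$ otherwise.
\end{theorem}

Our proofs use two classical ideas. The first, from R\'edei's theory of lacunary polynomials \cite{red}, is to compare a split polynomial with $x^p - x$ and then remove $x^p$ by differentiating. The second is to turn the splitting of fibres into a differential equation, as Carlitz, Lewis, Mills and Straus did for polynomials with minimal value sets \cite{clms}. The main step here is to show that, for $f,g$ as in Theorem \ref{thm:modp}, the remainder of $x^p$ on division by $f+g$ is linear.

The paper is arranged as follows. Section \ref{sec:power} collects elementary facts about power sums. In Section \ref{sec:ode} we derive the differential equation, and in Section \ref{sec:main} we use it to prove Theorem \ref{thm:main}. Section \ref{sec:further} contains the proof of Theorem \ref{thm:further}. The exceptional primes are treated in Section \ref{sec:cases}, which completes the proofs of Theorems \ref{thm:modp} and \ref{thm:local}. Section \ref{sec:lee} concerns the Lee distance.

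\section{Power sums and the constant}\label{sec:power}

Let $K$ be a field. We expand rational functions $h \in K(x)$ as Laurent series in $1/x$. If $h = c x^m + (\text{lower powers of } x)$ with $c \neq 0$, we call $c x^m$ the {\em leading term} of $h$ and write $\deg h = m$. We set $\deg 0 = -\infty$. We always have $\deg h' \le \deg h - 1$. If $m \neq 0$ in $K$, then $h'$ has leading term $m c x^{m-1}$.

\begin{lemma}\label{lem:degree}
Let $h \in K(x)$ have negative degree and let $r \ge 1$. If $K$ has characteristic $p > 0$, assume that $r < p$. Then $\deg h = -r$ if and only if $\deg h' = -r-1$.
\end{lemma}
\begin{proof}
If $\deg h = -m$ with $1 \le m \le r$, then $m \neq 0$ in $K$, so $\deg h' = -m-1$. If $\deg h < -r$, then $\deg h' < -r-1$.
\end{proof}

For finite multisets $A,B$ in $K$, the logarithmic derivative of $f_A/f_B$ is
\begin{equation}\label{equ:log}
\frac{f_A'}{f_A} - \frac{f_B'}{f_B} = \sum_{j \ge 0} \left( \sigma_j(A) - \sigma_j(B) \right) x^{-j-1},
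\end{equation}
where $\sigma_0$ denotes the number of elements. This gives the following form of Newton's identities.

\begin{corollary}\label{cor:newton}
Let $A,B$ be multisets of size $n$ in $K$ and let $r$ be as in Lemma \ref{lem:degree}. Then $r$ is the least index with $\sigma_r(A) \neq \sigma_r(B)$ if and only if $\deg (f_A - f_B) = n-r$. In this case $\sigma_r(A) - \sigma_r(B) = -rc$, where $c$ is the leading coefficient of $f_A - f_B$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:degree} to $h = (f_A - f_B)/f_B$. The left hand side of (\ref{equ:log}) is $h'/(1+h)$, which has the same leading term as $h'$.
\end{proof}

\begin{remark}\label{rem:kleiman}
For an ideal solution over $\Z$ it follows that
\[
\sum_i \binom{a_i}{n} - \sum_i \binom{b_i}{n} = \frac{\sigma_n(A) - \sigma_n(B)}{n!} = -\frac{C}{(n-1)!}.
\]
The left hand side is an integer, which recovers Kleiman's theorem \cite{kle}.
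\end{remark}

\section{A differential equation}\label{sec:ode}

In this section $p$ is an odd prime and $f,g \in \F_p[x]$ are split polynomials of degree $n$ such that
\[
\deg(f-g) = n-r, \qquad p/2 < r < p.
\]
In particular $r \ge 2$, so both $r$ and $r-1$ are non-zero in $\F_p$. Ideal solutions correspond to $r = n$. Put
\[
y = \frac{f+g}{f-g} \in \F_p(x), \qquad \lambda = \frac{r}{r-1} \in \F_p^\times.
\]
Then $\deg y = r$ and $\deg y' = r-1$.

\begin{lemma}\label{lem:U}
The rational function
\[
U = \frac{(x^p - x)\, y'}{1-y^2}
\]
is a polynomial of degree $p-r-1$.
\end{lemma}
\begin{proof}
Since $f/g = (y+1)/(y-1)$, we have
\[
\frac{f'}{f} - \frac{g'}{g} = \frac{2y'}{1-y^2}.
\]
As $f$ and $g$ are split, the left hand side is a linear combination of the functions $1/(x-a)$ with $a \in \F_p$. It therefore becomes a polynomial when multiplied by $x^p - x$. The degree of $U$ is $p + (r-1) - 2r$.
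\end{proof}

\begin{proposition}\label{prop:ode}
There is a polynomial $W \in \F_p[x]$ of degree $p-r$ such that the rational function
\begin{equation}\label{equ:Lambda}
\Lambda = x^p - yW
\end{equation}
has leading term $\lambda x$, and
\begin{equation}\label{equ:ode}
W' = (\Lambda - x)\, y' - \Lambda' y.
\end{equation}
\end{proposition}
\begin{proof}
Write $x^p/y = W + h$, where $W$ is a polynomial and $\deg h < 0$. Then $\deg W = p-r$ and $\Lambda = yh$. The derivative of $x^p$ is zero, so
\[
W' + h' = -\frac{x^p y'}{y^2}.
\]
Dividing the identity $(1-y^2)U = (x^p-x)y'$ by $y^2$ gives
\[
U = -\frac{x^p y'}{y^2} + \frac{x y'}{y^2} + \frac{U}{y^2}.
\]
Hence
\begin{equation}\label{equ:split}
U - W' = h' + \frac{x y'}{y^2} + \frac{U}{y^2}.
\end{equation}
The last two terms have degrees $-r$ and $p-3r-1$, and $p - 3r - 1 < -r$ because $2r > p$. Thus the right hand side of (\ref{equ:split}) has negative degree. The left hand side is a polynomial by Lemma \ref{lem:U}, so both sides vanish.

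Let $c x^r$ be the leading term of $y$. The vanishing of the right hand side shows that $h'$ has leading term $-r c^{-1} x^{-r}$. By Lemma \ref{lem:degree}, applied with $r-1$ in place of $r$, the leading term of $h$ is $\lambda c^{-1} x^{1-r}$. Therefore $\Lambda = yh$ has leading term $\lambda x$.

The vanishing of the left hand side says that $(1-y^2) W' = (x^p - x) y'$. Substituting $x^p = yW + \Lambda$, we obtain
\[
W' = y^2 W' + (yW + \Lambda - x)\, y' = y\, (yW)' + (\Lambda - x)\, y'.
\]
Finally $(yW)' = -\Lambda'$ by (\ref{equ:Lambda}), which proves (\ref{equ:ode}).
\end{proof}

\begin{corollary}\label{cor:ideal}
Suppose that $r = n$, so that $y$ is a polynomial of degree $n$. After a substitution $x \mapsto x + x_0$ with $x_0 \in \F_p$, the polynomials $y$ and $W$ satisfy
\begin{equation}\label{equ:product}
yW = x^p - \lambda x
\end{equation}
and
\begin{equation}\label{equ:linear}
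(n-1) W' = x y' - n y.
\end{equation}
\end{corollary}
\begin{proof}
In this case $\Lambda$ is a polynomial with leading term $\lambda x$. Since $\lambda - 1 = 1/(n-1)$, we have $\Lambda - x = (x-x_0)/(n-1)$ for some $x_0 \in \F_p$. Equations (\ref{equ:Lambda}) and (\ref{equ:ode}) become
\[
yW = x^p - x - \frac{x - x_0}{n-1}, \qquad (n-1) W' = (x-x_0)\, y' - n y.
\]
The substitution $x \mapsto x + x_0$ leaves $x^p - x$ unchanged, and the result follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $p$ be a prime and let $p/2 < n \le p-2$. Suppose that $f,g \in \F_p[x]$ are split polynomials of degree $n$ whose difference is a non-zero constant. Our aim is to show that $p = 2n-1$. Let
\[
y = \sum_i y_i x^i, \qquad W = \sum_i W_i x^i
\]
be as in Corollary \ref{cor:ideal}, and define integers
\[
d = p - n - 1, \qquad e = n - d = 2n+1-p.
\]
Then $\deg W = d+1$ and $1 \le d < n$. The integer $e$ is even and positive, and we must prove that $e = 2$.

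Comparing coefficients in (\ref{equ:linear}) gives
\begin{equation}\label{equ:coeff}
W_{i+1} = \frac{i-n}{(n-1)(i+1)}\, y_i \qquad \text{for } 0 \le i \le n.
\end{equation}
The denominators are non-zero because $n+1 < p$. Let $S = \{ i \mid y_i \neq 0 \}$. By (\ref{equ:coeff}), an integer $i$ with $0 \le i < n$ belongs to $S$ if and only if $W_{i+1} \neq 0$. It follows that the two largest elements of $S$ are $n$ and $d$.

We will examine Equation (\ref{equ:product}) first at infinity and then at zero.

\begin{lemma}\label{lem:infinity}
Every element of $S$ is congruent to $n$ modulo $e$. If $W_0 \neq 0$, then $e$ divides $n+1$.
\end{lemma}
\begin{proof}
Consider the reversed polynomials $\tilde{y}(z) = z^n y(1/z)$ and $\tilde{W}(z) = z^{d+1} W(1/z)$. Equation (\ref{equ:product}) reads $\tilde{y} \tilde{W} = 1 - \lambda z^{p-1}$, so in $\F_p[[z]]$ we have
\begin{equation}\label{equ:inverse}
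\tilde{W} \equiv \tilde{y}^{-1} \pmod{z^{p-1}}.
\end{equation}
The two smallest exponents occurring in $\tilde{y}$ are $0$ and $e$. Suppose that some exponent occurring in $\tilde{y}$ is not divisible by $e$, and let $m$ be the least one. Then $e < m \le n < p-1$. Modulo $z^m$, the series $\tilde{y}$ involves only powers of $z^e$. The same is then true of $\tilde{y}^{-1}$, and hence of $\tilde{W}$ by (\ref{equ:inverse}).

On the other hand, the coefficient of $z^{m-e}$ in $\tilde{W}$ is $W_{d+1-m+e} = W_{n-m+1}$. This is non-zero because $n-m \in S$. Since $m-e$ is less than $m$ and is not divisible by $e$, we have a contradiction.

Thus $\tilde{y}$ is a polynomial in $z^e$, which is the first assertion. Since $\deg \tilde{W} \le d+1 < p-1$, Equation (\ref{equ:inverse}) shows that $\tilde{W}$ is also a polynomial in $z^e$. If $W_0 \neq 0$, it follows that $e$ divides $d+1 = n+1-e$.
\end{proof}

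\begin{lemma}\label{lem:zero}
Suppose that $y_0 \neq 0$. Then there is a positive integer $t \in S$ which divides every element of $S$ and satisfies
\begin{equation}\label{equ:resonance}
(n-1)t + 2n \equiv 0 \pmod p.
\end{equation}
\end{lemma}
\begin{proof}
The constant term of (\ref{equ:product}) gives $W_0 = 0$. Call a positive element of $S$ {\em indecomposable} if it is not a sum of two positive elements of $S$, equal or distinct. By induction, every positive element of $S$ is a sum of indecomposable ones.

Let $t$ be indecomposable. Since $2 \le t+1 \le p-1$, the coefficient of $x^{t+1}$ in (\ref{equ:product}) is zero. That is,
\[
\sum_{j=0}^{t} y_{t-j} W_{j+1} = 0.
\]
By (\ref{equ:coeff}) the $j$-th term is a multiple of $y_{t-j} y_j$, so it vanishes for $0 < j < t$. The two remaining terms give
\[
0 = \frac{y_0 y_t}{n-1} \left( -n + \frac{t-n}{t+1} \right) = -\frac{y_0 y_t \left( (n-1)t + 2n \right)}{(n-1)(t+1)}.
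\]
This proves (\ref{equ:resonance}). That congruence has at most one solution with $1 \le t \le n$. Hence there is exactly one indecomposable element, and every element of $S$ is a multiple of it.
\end{proof}

\begin{proposition}\label{prop:none}
Let $p$ be a prime and let $p/2 < n \le p-2$. If two split polynomials of degree $n$ in $\F_p[x]$ differ by a non-zero constant, then $p = 2n-1$.
\end{proposition}
\begin{proof}
Suppose first that $y_0 = 0$. The coefficient of $x$ in (\ref{equ:product}) is then $y_1 W_0 = -\lambda \neq 0$, so $1 \in S$ and $W_0 \neq 0$. By Lemma \ref{lem:infinity}, $e$ divides both $n-1$ and $n+1$. As $e$ is even and positive, $e = 2$.

Now suppose that $y_0 \neq 0$ and let $t$ be as in Lemma \ref{lem:zero}. Since $0$ and $t$ both lie in $S$, Lemma \ref{lem:infinity} shows that $e$ divides $t$. Since $n$ and $d$ both lie in $S$, Lemma \ref{lem:zero} shows that $t$ divides $n - d = e$. So $t = e \equiv 2n+1 \pmod p$, and (\ref{equ:resonance}) becomes
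\[
0 \equiv (n-1)(2n+1) + 2n = (2n-1)(n+1) \pmod p.
\]
We have $0 < n+1 < p$ and $0 < 2n-1 < 2p$. Therefore $p = 2n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis on $p$ gives $p/2 < n \le p-2$ and $p \neq 2n-1$. The reductions of $f_A$ and $f_B$ modulo $p$ are split, have degree $n$ and differ by the reduction of $C$. By Proposition \ref{prop:none}, this reduction is zero.
\end{proof}

\begin{remark}\label{rem:rings}
The same proof applies over any ring which maps onto $\F_p$. Thus Theorem \ref{thm:main} holds for ideal solutions over $\Z_p$. Likewise, the constant of an ideal solution over the integers of a number field is divisible by every prime ideal of prime norm $p$ with $n+1 < p < 2n-1$.
\end{remark}

\section{Further divisibility results}\label{sec:further}

In this section we prove Theorem \ref{thm:further}. For part (i), we apply Proposition \ref{prop:none} inside a single residue class.

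\begin{proof}[Proof of Theorem \ref{thm:further} (i)]
Since $t \ge 2$, we have $p < n$. So $p \mid C$ by Remark \ref{rem:kleiman}, and $f_A \equiv f_B \pmod p$. We may therefore number the elements so that $a_i \equiv b_i \pmod p$ for all $i$. Some residue class $c + p\Z$ contains exactly $m$ of the $a_i$, where $m \ge t$. Say these are $a_1, \dots, a_m$. Put
\[
F(x) = \prod_{i \le m} \left( x - \frac{a_i - c}{p} \right), \qquad G(x) = \prod_{i \le m} \left( x - \frac{b_i - c}{p} \right).
\]
These are split polynomials over $\Z$, and
\[
C = f_A(c+px) - f_B(c+px) = p^m \left( F(x) u(x) - G(x) v(x) \right),
\]
where $u(x) = \prod_{i > m} (c + px - a_i)$ and $v(x) = \prod_{i > m} (c + px - b_i)$. In particular $p^m \mid C$.

Modulo $p$, the polynomials $u$ and $v$ reduce to the same non-zero constant. If $p^{t+1}$ does not divide $C$, it follows that $m = t$ and that $F - G$ reduces to a non-zero constant. This contradicts Proposition \ref{prop:none}, because $(p+1)/2 < t \le p-2$.
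\end{proof}

For part (ii), we return to the general form of the differential equation.

\begin{proposition}\label{prop:defect}
Let $f,g \in \F_p[x]$ be split polynomials of degree $n$ with $\deg(f-g) = n-r$, where $1 \le r \le p-2$. Then
\[
2n \ge 5r - 2p + 1.
\]
\end{proposition}
\begin{proof}
If $3r < 2p$, this follows from $n \ge r$. So we may assume that $r > p/2$ and take $y$, $W$, $\Lambda$ as in Proposition \ref{prop:ode}. Multiply (\ref{equ:ode}) by $W$ and use the relation $y'W = -\Lambda' - yW'$, which is the derivative of (\ref{equ:Lambda}). We get
\begin{equation}\label{equ:quadratic}
WW' + \Lambda' (\Lambda - x) = -y \left( (\Lambda - x) W' + \Lambda' W \right).
\end{equation}
The polynomial $WW'$ has degree $2(p-r) - 1 \ge 3$, while $\Lambda'(\Lambda - x)$ has degree $1$. So the left hand side of (\ref{equ:quadratic}) has degree $2(p-r)-1$.

Put $P = f+g$ and $Q = f-g$. Then $y = P/Q$ and $\Lambda = L/Q$, where $L = x^p Q - PW$ is a polynomial. Multiplying (\ref{equ:quadratic}) by $Q^3$ gives
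\[
Q^3 \left( WW' + \Lambda'(\Lambda - x) \right) = -P \left( Q (L - xQ) W' + (L'Q - LQ') W \right).
\]
The right hand side is a polynomial multiple of $P$. The left hand side is non-zero, of degree $3(n-r) + 2(p-r) - 1$. This degree is therefore at least $\deg P = n$, which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:further} (ii)]
Let $r = k+1 \le p-2$ and suppose that $p$ does not divide $\sigma_r(A) - \sigma_r(B)$. By Corollary \ref{cor:newton}, the reduction of $f_A - f_B$ modulo $p$ has degree $n-r$. Proposition \ref{prop:defect} then gives $2p \ge 5r - 2n + 1$, whereas we assumed that $2p \le 5r - 2n$.
\end{proof}

\section{The cases $p = n+1$ and $p = 2n \pm 1$}\label{sec:cases}

For these primes, ideal solutions with unit constant come from the classical power and Dickson polynomials.

\begin{lemma}\label{lem:examples}
Let $p$ be a prime equal to $n+1$, $2n-1$ or $2n+1$. Then there are split polynomials $f,g \in \Z_p[x]$ of degree $n$ whose difference is a unit of $\Z_p$.
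\end{lemma}
\begin{proof}
The prime $p$ is odd, and $x^{p-1} - 1$ splits over $\Z_p$. If $p = n+1$, take $f = x^n$ and $g = x^n - 1$. If $p = 2n+1$, take $f = x^n + 1$ and $g = x^n - 1$.

Suppose that $p = 2n-1$. Let $D_n \in \Z[x]$ be the monic polynomial of degree $n$ determined by $D_n(u + u^{-1}) = u^n + u^{-n}$, and take
\[
f = D_n + 2, \qquad g = D_n - 2.
\]
Every root of $f$ or $g$ has the form $u + u^{-1}$ with $u^n = \pm 1$, so that $u^{p+1} = 1$. Such a $u$ lies in the unramified quadratic extension of $\mathbb{Q}_p$, and the Frobenius automorphism sends it to $u^p = u^{-1}$. Hence $u + u^{-1} \in \Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modp}]
The condition on $n$ is necessary by Proposition \ref{prop:none}. It is sufficient by Lemma \ref{lem:examples}, on reducing modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Lemma \ref{lem:examples} deals with the three exceptional values of $p$. Any other prime in the given range satisfies $n+1 < p < 2n-1$, so the valuation is at least $1$ by Remark \ref{rem:rings}. To attain this value, take
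\[
f = x(x-1) \cdots (x-n+1), \qquad g = f - p.
\]
Modulo $p$, the polynomial $g$ has $n$ distinct roots. So it splits over $\Z_p$ by Hensel's lemma.
\end{proof}

\section{Lee distance of Reed--Solomon codes}\label{sec:lee}

As in \cite{ros}, we attach one polynomial to the positive entries of a codeword and another to its negative entries. When they have the same degree we can use Proposition \ref{prop:none}. When the degrees differ by $p$ we use R\'edei's divisibility argument \cite{red}.

\begin{proof}[Proof of Theorem \ref{thm:lee}]
The hypothesis forces $p \ge 5$. Let $c \in \mathcal{C}_r$ be non-zero and let $s$ be the least index with $\sum_a c(a) a^s \neq 0$. Then $r \le s \le p-2$, since the Vandermonde matrix of $\F_p^\times$ is invertible. Let $w(a)$ be the integer of least absolute value representing $c(a)$. Replacing $c$ by $-c$ if necessary, we have $\sum_a w(a) = lp$ for an integer $l \ge 0$. Put
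\[
f = \prod_{w(a) > 0} (x-a)^{w(a)}, \qquad g = \prod_{w(a) < 0} (x-a)^{-w(a)}, \qquad m = \deg g.
\]
Then $\deg f = m + lp$, and the Lee weight of $c$ is $2m + lp$. The logarithmic derivative of $f/(x^{lp} g)$ is $f'/f - g'/g$, which has degree $-s-1$ by (\ref{equ:log}). Applying Lemma \ref{lem:degree} to $f/(x^{lp}g) - 1$, we see that the polynomial $h = f - x^{lp} g$ has degree $m + lp - s$. There are three cases.

If $l \ge 2$, the Lee weight is at least $2p > 2r$.

Suppose that $l = 1$. Then $\deg h = m + p - s > m+1$, so $xg + h$ also has degree $m+p-s$. This polynomial vanishes at every root of $f = x^p g + h$, since those roots lie in $\F_p$. The polynomial $f'g - fg'$ has degree $2m + p - s - 1$, and it vanishes to order at least $w(a) - 1$ at each root $a$ of $f$. Therefore $f$ divides $(xg+h)(f'g - fg')$, and
\[
m + p \le (m+p-s) + (2m+p-s-1).
\]
Hence the Lee weight satisfies $2m + p \ge 2s+1 > 2r$.

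Suppose that $l = 0$. Then $m - s = \deg h \ge 0$, so the Lee weight is $2m \ge 2s \ge 2r$. If equality holds, then $f$ and $g$ have degree $r$ and differ by a non-zero constant. By Proposition \ref{prop:none}, this requires $r = (p+1)/2$.

It remains to find a word of weight $2r$ when $r = (p+1)/2$. By Theorem \ref{thm:modp}, there are multisets $A,B$ of size $r$ in $\F_p$ such that $f_A - f_B$ is a non-zero constant. We take them to be the roots of $D_r + 2$ and $D_r - 2$. Their elements have the form $u + u^{-1}$ with $u^{p+1} = 1$, so they take at most $(p+3)/2 < p$ values. After a translation, we may assume that $0$ is not among them.

Let $c(a)$ be the multiplicity of $a$ in $A$ minus its multiplicity in $B$, reduced modulo $p$. By Corollary \ref{cor:newton}, $c$ is a non-zero word of $\mathcal{C}_r$. Its Lee weight is at most $2r$, and so it is exactly $2r$.
\end{proof}

\end{document}
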